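\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathtools}

\def\Z{\mathbb{Z}}
\def\calA{\mathcal{A}}
\def\calD{\mathcal{D}}
\def\calF{\mathcal{F}}
\def\fa{\mathfrak{a}}
\def\bA{\mathbf{A}}
\def\SL{S_{\mathrm{L}}}
\def\OmVar{\Omega_{\mathrm{var}}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\title[Greenberg-Hastings automata of arbitrary range]{Topological entropy and invariant measures of 1D Greenberg-Hastings cellular automata of arbitrary range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37B15, 37B40, 37A35}

\begin{document}

\begin{abstract}
We study one-dimensional Greenberg-Hastings cellular automata with $e$ excited states, $r$ refractory states and interaction range $d$. For $d=1$ the topological entropy is known to be twice the entropy $H$ of the left-moving wave trains. We prove that $2H$ is an upper bound for every range and characterise the case of equality. Equality holds if $d\le2$ or $r\le 2e+5$, and for $r\le e+3$ the entropy has a closed form. All these thresholds are sharp. No invariant measure has entropy $2H$; in particular, the nearest-neighbour automaton has no measure of maximal entropy. We also find the exact entropy of its stationary dislocations.
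\end{abstract}

\maketitle

\section{Introduction}

The automata of Greenberg, Hassard and Hastings \cite{GHH78} model an excitable medium by cells which, once triggered, run through a fixed cycle of states. Given $e,r\ge1$, the states form the set
\[
\calA\coloneqq\{0,1,\ldots,e+r\},
\]
which we identify with $\Z/\fa\Z$ for $\fa\coloneqq e+r+1$. A cell in state $0$ is \emph{at rest}, the states in $E\coloneqq\{1,\ldots,e\}$ are \emph{excited}, and the others are \emph{refractory}. We fix a \emph{range} $d\ge1$ and call two sites $i,j\in\Z$ \emph{neighbours} if $|i-j|\le d$; the case $i=j$ is allowed. The automaton acts on $X\coloneqq\calA^\Z$ by
\[
(Tx)_i\coloneqq\begin{cases}0,&\text{if $x_i=0$ and $x_j\notin E$ for all neighbours $j$ of $i$},\\ x_i+1 \bmod\fa,&\text{otherwise.}\end{cases}
\]

For $d=1$ the topological entropy was found by Durrett and Steif \cite{DS91} when $e=r=1$, and by Kesseb\"ohmer, Rademacher and Ulbrich \cite{KRU} for all $e,r$; see also \cite{U21}. With $\rho_c$ denoting the positive root of $\lambda^{c+1}-\lambda^c-1$, the main theorem of \cite{KRU} states that
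\[
h(X,T)=2\ln\rho_{e+r},\qquad\text{and}\qquad 0<h(\OmVar,T)<2\ln\rho_{e+r}\quad\text{if }r>e+1.
\]
Here $\OmVar$ is the part of the non-wandering set in which two pulse trains meet at a stationary dislocation. Metric entropies are proposed there as a direction for further work. Larger ranges are a standard part of the model and have been studied for random initial data \cite{FGG91,FG95}, but we know of no computation of the entropy for $d\ge2$.

The result for $d=1$ suggests a general formula. Let $\sigma$ be the left shift and put
\[
\SL\coloneqq\{x\in X: Tx=\sigma^dx\},\qquad H=H(e,r,d)\coloneqq h(\SL,T).
\]
The set $\SL$ of waves moving left at full speed is a subshift of finite type, so $H$ is the logarithm of the spectral radius of an explicit matrix. For $d=1$ we have $H=\ln\rho_{e+r}$. One therefore expects the \emph{doubling formula} $h(X,T)=2H$, with one wave train arriving from each side.

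We show that $h(X,T)\le 2H$ always holds, and we give a finite criterion for equality (Theorem~\ref{t:main}). The doubling formula is true if $d\le2$ or $r\le2e+5$. If $d=1$ or $r\le e+3$, it takes the form
\[
h(X,T)=2d\ln\rho_{d\fa-1}.
\]
In general, however, it is false. It fails for each $d\ge3$ once $r$ is large, and for each $r\ge2e+6$ once $d$ is large. The reason is that the lattice can split into interleaved \emph{tracks} which fire in a cyclic order and never excite each other. With three or more tracks, the order that is best for left-moving waves is not the best for right-moving ones. Where the doubling formula fails we do not obtain the exact entropy. We do prove
\[
2H(e+1,r-1,d)\le h(X,T)\le 2H(e,r,d)\qquad(r\ge2),
\]
and we determine the asymptotics of $h(X,T)$ in each of the three parameters.

Two further results strengthen the theorem of \cite{KRU} in its own setting. First, every invariant measure has entropy strictly below $2H$ (Theorem~\ref{t:mme}). Thus the nearest-neighbour automaton has no measure of maximal entropy, whatever $e$ and $r$ are. Second, we compute $h(\OmVar,T)$ exactly (Theorem~\ref{t:var}).

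Several ideas come from earlier work. Our local analysis starts from the communicating classes of step sizes introduced in \cite{KRU}. Our lower bounds balance the numbers of pulses arriving from the two sides, as in \cite{DS91,KRU}. Lifting the states to integers that evolve by taking maxima is the method of Gravner, Lyu and Sivakoff \cite{GLS18} for three states, with a precursor in \cite{BF95}.

Section~\ref{s:pre} fixes the notation. Section~\ref{s:waves} describes the travelling waves by an exclusion process and derives lower bounds from their collisions. In Section~\ref{s:entropy} we state the main theorems, analyse the ergodic measures of positive entropy and complete the proofs. Section~\ref{s:out} lists what remains open, and one estimate is deferred to the appendix.

\section{Preliminaries and notation}\label{s:pre}

\subsection{Topological setting}
For $Y\subset X$, let $\Gamma_{m,t}(Y)$ be the number of space-time windows $((T^sx)_i)_{|i|\le m,\,0\le s<t}$ with $x\in Y$. The topological entropy is
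\[
h(Y,T)\coloneqq\sup_m\limsup_{t\to\infty}\frac1t\ln\Gamma_{m,t}(Y).
\]
For compact invariant $Y$ it is the supremum of the entropies $h_\mu$ of the ergodic measures on $Y$ \cite{W}. Every invariant measure lifts to the space of bi-infinite orbits without change of entropy, and we always work with this lift.

We use three standard facts about a mixing subshift of finite type.
\begin{itemize}
\item[(P1)] Every proper subshift has smaller entropy \cite[Corollary 4.4.9]{LM}.
\item[(P2)] There is a unique measure of maximal entropy, the Parry measure, and it is ergodic with full support. Since entropy is upper semi-continuous, invariant measures whose entropies tend to the maximum converge weakly to it \cite[Chapter 8]{W}.
\item[(P3)] If a locally constant function has different averages on two periodic orbits, then under the Parry measure its Birkhoff sums satisfy a central limit theorem with positive variance \cite[Chapter 4]{PP}.
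\end{itemize}

\subsection{Signals and phases}
A \emph{phase} is a map $\phi\colon\Z\to\Z$ such that for each $t$ either $\phi(t+1)=\phi(t)+1$ or $\phi(t+1)=\phi(t)\in\fa\Z$. In the second case it \emph{waits} at time $t$. Its \emph{signal} $y\coloneqq\phi\bmod\fa$ determines it up to a multiple of $\fa$. It \emph{fires} at $t$ if $y(t)=1$. We write $(\theta\phi)(t)\coloneqq\phi(t+1)$. Inequalities between phases are meant at all times. The maximum of two phases is a phase, and so is $t\mapsto-\phi(-t)$.

A family of signals $(y_i)_{i\in\Z}$ is a bi-infinite orbit of $T$ precisely when
\begin{itemize}
\item[(O1)] no site waits while one of its neighbours is excited, and
\item[(O2)] a site that fires at time $t$ has a neighbour that is excited at time $t-1$.
\end{itemize}

Call a phase \emph{unbounded} if it is unbounded both above and below. Such phases correspond bijectively to sequences of \emph{firing times} with $\tau_{n+1}\ge\tau_n+\fa$, through $\phi(\tau_n)=n\fa+1$, and the correspondence reverses the order. More generally, for $0\le m<\fa$,
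\begin{equation}\label{e:dual}
\phi\ge\phi'-m\quad\Longleftrightarrow\quad\tau_n\le\tau'_n+m\ \text{ for all }n.
\end{equation}
For ``$\Rightarrow$'' evaluate at time $\tau_n'+m$. For ``$\Leftarrow$'' note that $\phi\ge\theta^{-m}\phi'\ge\phi'-m$.

\begin{definition}
Two signals $y,y'$ are \emph{coupled} if they have phases with $|\phi-\phi'|\le1$. They are \emph{dislocated} if $y(t)-y'(t)\in C_\pi\coloneqq\{e+1,\ldots,r\}$ for all $t$, or equivalently if they have phases with $e+1\le\phi-\phi'\le r$.
\end{definition}

Both relations are symmetric. If $|\phi-\phi'|\le1$ and $\phi$ waits at $t$, then $\phi'(t)=\phi(t)+1$ is impossible, since the difference would become $2$. Hence coupled signals obey (O1), and
\begin{equation}\label{e:lip}
|\phi-\phi'|\le1\quad\Longrightarrow\quad\phi'\le\theta\phi.
\end{equation}
If one of two dislocated signals is at rest, the other is refractory. So they also obey (O1), and neither can excite the other.

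\section{Travelling waves and their collisions}\label{s:waves}

We begin with a finite family of subshifts of $\SL$. It will turn out in Section~\ref{s:entropy} that they carry all of its entropy.

Let $A_1,\ldots,A_q$ be disjoint sets of sites. We call phases $\phi_i$ on their union \emph{stacked} if, for all neighbours $i\in A_k$ and $j\in A_l$,
\begin{equation}\label{e:stack}
\begin{aligned}
|\phi_i-\phi_j|&\le1&&\text{if }l=k,\\
\phi_i-\phi_j&\ge e+1&&\text{if }l=k+1\le q,\\
\phi_i-(\phi_j-\fa)&\ge e+1&&\text{if }(k,l)=(q,1)\text{ and }q\ge2.
\end{aligned}
\end{equation}
The condition is preserved if we move $A_1$ to the end of the list and lower its phases by $\fa$. We therefore read the \emph{labels} $k$ modulo $q$.

\begin{definition}
A \emph{type} of range $d$ is a partition $\bA=(A_1,\ldots,A_q)$ of $\Z$ into non-empty $d$-periodic sets, called \emph{tracks}. A \emph{wave} of type $\bA$ is a stacked family of phases with $\phi_{i+d}=\theta\phi_i$. Let $W_\bA$ be the set of the signals $(y_1,\ldots,y_d)$ of these waves, and $h(\bA)$ its entropy under $\theta$. Let $H_d$ be the largest of these entropies, with $H_0\coloneqq0$. A type is \emph{maximal} if $h(\bA)=H_d$.
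\end{definition}

Any two neighbours lie in a block of $d+1$ sites, and this block meets every track. Adding up the inequalities \eqref{e:stack} inside the block gives $e+1\le\phi_i-\phi_j\le r$ whenever $1\le k<l\le q$. So neighbours in different tracks are dislocated, and a wave is an orbit of $T$ in $\SL$. In terms of $\phi_1,\ldots,\phi_d$, the conditions \eqref{e:stack} concern exactly the pairs
\begin{equation}\label{e:pairs}
(\phi_i,\phi_j)\quad\text{and}\quad(\phi_j,\theta\phi_i),\qquad1\le i<j\le d.
\end{equation}
The differences in these pairs are determined by their residues. Hence $W_\bA$ is a one-step subshift of finite type.

If $q=1$, then \eqref{e:lip} gives $\theta\phi_i=\phi_{i+d}\le\theta\phi_{i+1}$, so $\phi_i$ is non-decreasing in $i$. The configurations are therefore the concatenations of the blocks $0$ and $1^d2^d\cdots(e+r)^d0^d$. Consequently $h(\bA)=d\ln\rho_{d\fa-1}$, which is the solution $h$ of
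\begin{equation}\label{e:one}
\exp(-\fa h)+\exp(-h/d)=1.
\end{equation}
In this case the waves with unbounded phases are dense. If $q\ge2$, all phases are unbounded, because a site cannot rest for ever beside a dislocated neighbour. We put
\[
F\coloneqq\fa-q(e+2).
\]

\begin{lemma}\label{l:particles}
The waves of type $\bA$ with unbounded phases are given by the firing times
\begin{equation}\label{e:fronts}
\tau_n(i)=n\fa+k(e+2)+\lceil(p^k_n-i)/d\rceil,\qquad i\in A_k,\ 1\le k\le q,
\end{equation}
where $p^k_n\in A_k$ is non-decreasing in $n$ and, if $q\ge2$, no $b\in A_k$ satisfies $p_n^{k+1}<b<p^k_{n+1}$. Here $p_n^{q+1}\coloneqq p^1_{n+1}+Fd$.
\end{lemma}

\begin{proof}
The relation $\phi_{i+d}=\theta\phi_i$ means $\tau_n(i+d)=\tau_n(i)-1$. Given this, \eqref{e:dual} shows that the first line of \eqref{e:stack} holds exactly if $\tau_n$ is non-increasing along each track. Such functions have the form \eqref{e:fronts} with a unique $p_n^k\in A_k$, and $\tau_{n+1}\ge\tau_n+\fa$ means $p_{n+1}^k\ge p_n^k$.

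With $k=q+1$, formula \eqref{e:fronts} gives the firing times of $\phi_i-\fa$ for $i\in A_1$. So the other two lines of \eqref{e:stack} can be treated together. They read $\phi_i-\fa\ge\phi_j-r$, which by \eqref{e:dual} means $\tau_{n+1}(i)\le\tau_n(j)+r$, that is,
\[
\lceil(p^k_{n+1}-i)/d\rceil\le1+\lceil(p_n^{k+1}-j)/d\rceil
\]
for all neighbours $i\in A_k$, $j\in A_{k+1}$. Translating $i$ and $j$ by a multiple of $d$, we see that this fails exactly if there are such neighbours with $i<p_{n+1}^k$ and $j\ge p_n^{k+1}+d$. This happens exactly if $p_n^{k+1}<b<p_{n+1}^k$ for some $b\in A_k$.
\end{proof}

We read this as an exclusion process with one particle on each track. A \emph{state} is a vector $p\in A_1\times\cdots\times A_q$ such that, if $q\ge2$, no $b\in A_k$ satisfies $p^{k+1}<b<p^k$, where $p^{q+1}\coloneqq p^1+Fd$. In a \emph{round} the particles $1,\ldots,q$ move in this order, each by zero or more steps to the right along its track. For $q\ge2$ they obey the rule
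\begin{equation}\label{e:rule}
\text{particle $k$ may leave the site $b$ only if }b<p^{k+1}.
\end{equation}
The waves of Lemma~\ref{l:particles} are the bi-infinite sequences of rounds. A \emph{loop} at $p$ consists of $n$ rounds that lead from $p$ to $p+Nd$ for some $N\ge0$. Repeating it gives a periodic wave with period $n\fa+N$, which we call the \emph{duration} of the loop.

\begin{lemma}\label{l:types}
Let $h(\bA)>0$.
\begin{itemize}
\item[(i)] If $p\le p'$ are states, a sequence of rounds leads from $p$ to $p'$. Every site is occupied in some state.
\item[(ii)] $W_\bA$ is mixing and contains periodic orbits with and without waiting. If $q\ge2$, then $h(\bA)$ is the exponential growth rate, with respect to duration, of the number of loops at any given state.
\item[(iii)] If $q\ge2$, $a\in A_k$ and $a+1\in A_{k+1}$, then some wave has $y_a(t)-y_{a+1}(t+1)=e$ for all $t$.
\item[(iv)] Some type of range $d+1$ has larger entropy. In particular $H_d<H_{d+1}$.
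\end{itemize}
\end{lemma}

\begin{proof}
(i) Since $p^{k+1}>p^k-d$ for all $k$, the distances between the particles are bounded. As the entropy is positive, some wave waits infinitely often in forward time. So there is a sequence of states $p(0)\le p(1)\le\cdots$, each obtained from the last by a single step, in which all particles tend to infinity. It visits every site up to translation by $d\Z$, and we may assume $p(0)\le p$. The conditions on a state bound each $p^k$ from above by a non-decreasing function of $p^{k+1}$, so they are preserved by coordinatewise maxima and minima. The states $\min\{\max\{p(m),p\},p'\}$, $m\ge0$, lead from $p$ to $p'$ by single steps, and a single step is a round.

(ii) By (i), the past of any sequence of rounds can be joined to a translate of the future of any other. So $W_\bA$ is irreducible. There are loops with $(n,N)=(1,0)$ and with $N=1$. Their durations are coprime, and only the second involves waiting. If $q\ge2$, the displacement in a round is bounded, so every block of length $t$ occurs in a loop of duration $t+O(1)$ at the given state. Conversely, distinct loops of equal duration give distinct periodic points.

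(iii) We may assume $k=1$. Take a state with $p^2=a+1$, move particle $1$ to the first site of $A_1$ after $a$, and repeat this state for ever. Then no site waits, and \eqref{e:fronts} gives $\tau_n(a+1)-\tau_n(a)=e+1$.

(iv) Append to $\phi_1,\ldots,\phi_d$ a second copy of $\phi_d$ with the same label. By \eqref{e:pairs} this embeds $W_\bA$ into the subshift of a type of range $d+1$. The image misses the waves in which a particle occupies the new site, so (P1) applies.
\end{proof}

The next lemma shows that a maximal type with at least three tracks has a preferred direction.

\begin{lemma}\label{l:order}
In a maximal type, $i\in A_k$ implies $i+1\in A_k\cup A_{k+1}$.
\end{lemma}

\begin{proof}
Let $q\ge3$. Suppose that, in a type of positive entropy, the sites $i$ and $i+1$ have labels $k$ and $l\notin\{k,k+1\}$. Exchange these two sites, with their labels and phases, in every period. Among the pairs \eqref{e:pairs}, taken in the window starting at $i$, this only replaces $(\phi_{i+1},\theta\phi_i)$ by $(\phi_i,\theta\phi_{i+1})$. If $l\ne k-1$, neither pair is subject to a condition, and the entropy is unchanged. If $l=k-1$, say $(k,l)=(2,1)$, the new condition $\theta\phi_{i+1}-\phi_i\ge e+1$ follows from $\phi_{i+1}-\phi_i\ge e+1$. So the old subshift embeds into the new one. The wave of Lemma~\ref{l:types}(iii) for the new type violates the old condition $\phi_{i+1}-\theta\phi_i\ge e+1$. By (P1) the entropy increases strictly.

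Now let the type be maximal. Write $i\rightsquigarrow j$ if there are sites $i=i_0<\cdots<i_n=j$ along which the label stays the same or increases by one at each step. We claim that $i\rightsquigarrow j$ whenever $i<j$ have labels $k$ and $k+m$ with $2\le m\le q-1$. Since this is impossible for $j=i+1$, the lemma follows. We use downward induction on $m$.

Let $m=q-1$. We may assume $j<i+d$. Suppose $j\notin Q\coloneqq\{b\in[i,j]:i\rightsquigarrow b\}$. An element of $Q$ and a later element of $[i,j]\setminus Q$ have labels that permit the exchange above. By successive exchanges we can thus move $Q$ to the right end of $[i,j]$. None of them lowers the entropy, and the exchange of $i$ with $j$ raises it. This contradicts maximality.

Let $m<q-1$, and let $j'$ be the first site after $j$ with label $k+m+1$. By induction $i\rightsquigarrow j'$, so $i\rightsquigarrow j''$ for some $j''<j'$ with label $k+m-1$. If $j''>j$, the first case gives $j\rightsquigarrow j''$, so the label $k+m+1$ occurs in $(j,j'']$. This contradicts the choice of $j'$. Hence $j''<j$ and $i\rightsquigarrow j$.
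\end{proof}

\subsection{The entropy of a type}

\begin{lemma}\label{l:count}
For every type and every $0<\xi<1$, the estimate
\begin{equation}\label{e:count}
h(\bA)\le\max\Big\{\frac c\fa\ln\frac1\xi,\ \beta\ln\xi-d\ln(1-\xi)\Big\}
\end{equation}
holds with $(c,\beta)=(q,0)$. If $\bA$ is maximal, $q\ge2$ and $F\le0$, then $q-1+F\ge1$, and \eqref{e:count} also holds with $(c,\beta)=(q-1+F,\,q-1)$.
\end{lemma}

\begin{proof}
For $q=1$ this follows from \eqref{e:one}, so let $q\ge2$ and $h(\bA)>0$. In a loop of $n$ rounds from $p$ to $p+Nd$, a fixed set of $Nd$ sites is left, and the loop is determined by the round in which each of them is left. Suppose these sites can be arranged, independently of the loop, in at most $c$ lists along which the round never decreases, with $B\ge\beta N-O(1)$ prescribed places where it increases strictly. Concatenating the lists gives a non-decreasing sequence in $[1,cn]$ with $B$ prescribed strict increases. So the number of loops is at most
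\[
\binom{cn-B+Nd}{Nd}\le\xi^{B-cn}(1-\xi)^{-Nd}.
\]
As the duration is $n\fa+N$, this yields \eqref{e:count}. The tracks themselves are such lists, with $(c,\beta)=(q,0)$.

Now let $\bA$ be maximal and $F\le0$. By Lemma~\ref{l:order}, $\Z$ is a union of consecutive non-empty intervals $I_\nu\subset A_{\nu\bmod q}$, where $I_{\nu+mq}=I_\nu+d$ for some $m\ge1$. Put
\[
f(\nu)\coloneqq\begin{cases}\nu+q-1,&\nu\not\equiv1\pmod q,\\ \nu+q-1+Fmq,&\nu\equiv1\pmod q.\end{cases}
\]
By \eqref{e:rule}, all sites of $I_\nu$ are left before any site of $I_{f(\nu)}$. If $\nu\not\equiv1$, they are left in an earlier round, because the particle of $I_{f(\nu)}$ moves first within a round. The map $f$ is a bijection that lowers residues modulo $q$ by one, and $f^q(\nu)=\nu+qc_0$ with $c_0\coloneqq q-1+Fm$. The intervals $I_\nu$ and $I_{f^q(\nu)}$ belong to the same particle, which can pass through both by Lemma~\ref{l:types}(i). Hence $c_0\ge1$. So $f$ has $c_0\le q-1+F$ orbits. They provide the lists, with $B\ge m(q-1)N-O(1)$.
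\end{proof}

The number of tracks that can contribute effectively is
\[
\kappa\coloneqq\min\Big\{d,\ \max\Big\{1,\Big\lfloor\frac{e+r}{e+2}\Big\rfloor\Big\}\Big\}.
\]
Note that $\kappa=1$ exactly if $d=1$ or $r\le e+3$, and that $\kappa\le2$ exactly if $d\le2$ or $r\le2e+5$.

\begin{prop}\label{p:upper}
\begin{itemize}
\item[(i)] If $d\fa\ge5$, then $h(\bA)\le q\ln(d\fa)/\fa$ for every type with $q$ tracks, and $H_d\le\kappa\ln(d\fa)/\fa$.
\item[(ii)] If $\kappa=1$, the type with one track is maximal.
\item[(iii)] If $\kappa=2$, some type with at most two tracks is maximal.
\end{itemize}
\end{prop}

\begin{proof}
Suppose a maximal type has $q>\kappa$ tracks. Then $\kappa<d$, so $\fa\le(\kappa+1)(e+2)$. Hence $F\le0$ and
\begin{equation}\label{e:width}
1\le q-1+F=\fa-1-q(e+1)\le\kappa.
\end{equation}
So every maximal type satisfies \eqref{e:count} with $(c,\beta)=(\kappa,0)$. For (i) take $\xi=1/(d\fa)$, for which $-d\ln(1-\xi)\le5/(4\fa)\le\ln(d\fa)/\fa$. For (ii) take $\xi=\exp(-\fa h)$ with $h$ from \eqref{e:one}; then both terms in \eqref{e:count} equal $h$. Part (iii) is proved in Appendix~\ref{s:app}.
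\end{proof}

\subsection{Collisions}
Counter-propagating waves can be superposed by taking the maximum of their phases. This is the source of all our lower bounds.

\begin{prop}\label{p:lower}
\begin{itemize}
\item[(i)] $h(X,T)\ge2h(\bA)$ for every type with at most two tracks.
\item[(ii)] If $r\ge2$, then $h(X,T)\ge2H'_d$, where $H_d'$ is the value of $H_d$ for the parameters $(e+1,r-1)$.
\item[(iii)] Let $2\le q\le d$, $F\ge1$, $0<\varepsilon\le1/(2q)$ and $\ell\coloneqq\lfloor\varepsilon Fd\rfloor\ge2q$. Then
\[
h(X,T)\ge\frac{2q}{(1+\varepsilon)\fa}\ln\Big\lfloor\frac\ell{2q}\Big\rfloor.
\]
\end{itemize}
\end{prop}

\begin{proof}
Call a family $\calF$ of waves of one type \emph{steady}, with slope $\alpha>0$, if $\phi_i(t)-\alpha(t+i/d)$ is bounded uniformly in $i$, $t$ and $\phi\in\calF$. Its \emph{growth} is
\[
h(\calF)\coloneqq\liminf_{t\to\infty}\frac1{2t}\ln\#\{(y_1,\ldots,y_d)|_{[-t,t]}:\phi\in\calF\}.
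\]
If $h(\bA)>0$, there are steady families with growth arbitrarily close to $h(\bA)$. Indeed, consider the closed paths of a large length $t$ at a fixed vertex of the graph of $W_\bA$. Along each of them all phases increase by a common amount in $[0,t]$. Keep the paths with the most frequent amount and concatenate them freely.

Let $\calF$ and $\calF'$ be steady families with the same slope, of types $(A_1,\ldots,A_q)$ and $(A_q,\ldots,A_1)$. We claim that
\begin{equation}\label{e:super}
h(X,T)\ge h(\calF)+h(\calF').
\end{equation}
Take $\phi^+\in\calF$ and $\psi\in\calF'$, and put $\phi_i^-(t)\coloneqq-\psi_i(-t)$. Then $\phi^-$ is stacked for $(A_1,\ldots,A_q)$, and $\phi^-_{i-d}=\theta\phi^-_i$. The family $\phi\coloneqq\max\{\phi^+,\phi^-\}$ is again stacked, so it satisfies (O1). If $\phi_i$ fires at $t$, then for one choice of sign
\[
\phi_i(t)=\phi_i^\pm(t)=\phi^\pm_{i\pm d}(t-1)\le\phi_{i\pm d}(t-1)\le\phi_i(t),
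\]
by \eqref{e:lip}. This gives (O2), so $\phi$ is an orbit. By steadiness there is $i_0$, depending only on the two families, such that $\phi_i=\phi_i^\pm$ for $\pm i\ge i_0$. Both waves can thus be read off in a fixed spatial window, and \eqref{e:super} follows.

(i) For $q\le2$ the reversed type is a cyclic renumbering of $\bA$. So one steady family serves as both $\calF$ and $\calF'$.

(ii) Take a steady family of a maximal type for $(e+1,r-1)$, and let $\psi,\psi'$ belong to it. Let $a(i)$ be the largest site of $A_1$ that is at most $i$. The map $a$ commutes with translation by $d$ and sends neighbours to neighbours, so $(\psi_{a(i)})_i$ is a wave with one track. As above, $\chi_i\coloneqq\max\{\psi_{a(i)},\psi'_{a(-i)}\}$ is an orbit. It equals $\psi_{a(i)}$ for $i\ge i_0$ and $\psi'_{a(-i)}$ for $i\le-i_0$.

Replace $\chi_i$ by $\psi_i$ for $i>i_0+d$, and by $\psi'_{-i}$ for $i<-i_0-d$. We check on the right-hand side that this is still an orbit. Phases on $A_1$ have not changed. So (O2) holds at $i\in[i_0,i_0+d]$ because of the site $a(i)+d\in A_1\cap(i,i+d]$, and it holds at $i>i_0+d$ because of $i+d$. For (O1) we need only consider neighbours $i\le i_0+d<j$ with $j\notin A_1$. Then $a(i)+d$ and $j$ are neighbours, so $e+2\le\theta\psi_{a(i)}-\psi_j\le r-1$. Hence $e+1\le\psi_{a(i)}-\psi_j\le r$, and $i$ and $j$ are dislocated. Again $\psi$ and $\psi'$ can be read off in a fixed window.

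(iii) Give the site $i\in[1,d]$ the label $i\bmod q$ and extend periodically. Every block of $2q$ sites then meets every track. Choose
\[
p_n^k\in A_k\cap[(n+2k)\ell,(n+2k+1)\ell)
\]
arbitrarily. Since $Fd\ge2q\ell$, we have $p^k_n<p_{n+1}^k<p_n^{k+1}$ for $1\le k\le q$. By Lemma~\ref{l:particles} we obtain a steady family. It has at least $\lfloor\ell/(2q)\rfloor^q$ choices per round, and a round takes on average $\fa+\ell/d\le(1+\varepsilon)\fa$ time steps. The same construction applies to the reversed type and gives the same slope. Now use \eqref{e:super}.
\end{proof}

\subsection{Two dislocated tracks}
Let $\mathsf N$ be the $M\times M$ matrix with ones on the upper off-diagonal and zeros elsewhere, and put
\[
B_M(w)\coloneqq(I-w\mathsf N)^\intercal(I-w\mathsf N),\qquad 0<w\le1.
\]
This matrix is tridiagonal, with diagonal $(1,1+w^2,\ldots,1+w^2)$ and off-diagonal entries $-w$. Its inverse is the positive matrix $UU^\intercal$, where $U\coloneqq\sum_{j\ge0}w^j\mathsf N^j$. Hence its least eigenvalue $\lambda_M(w)\in(0,1]$ is non-increasing in $w$. For $k\ge1$ let $\gamma_{M,k}$ be the unique solution $\gamma\ge0$ of
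\begin{equation}\label{e:gamma}
\exp(-\fa\gamma)=\lambda_M\big(\exp(-\gamma/(2k))\big).
\end{equation}
Expanding $Q_M(z)\coloneqq\det(B_M(\sqrt z)-z^\fa I)$ gives
\begin{equation}\label{e:Q}
Q_0=1,\qquad Q_1=1-z^\fa,\qquad Q_{M+1}=(1+z-z^\fa)Q_M-zQ_{M-1}.
\end{equation}
Thus $\gamma_{M,1}=-\ln z_M$, where $z_M$ is the smallest positive root of $Q_M$.

\begin{lemma}\label{l:two}
\begin{itemize}
\item[(i)] For $r>e+1$, the dislocated pairs of signals form an irreducible subshift of finite type $\calD$ with entropy $\gamma_{r-e,1}$.
\item[(ii)] Let $d=2k$ and $M\coloneqq(r-e-3)k+2\ge1$. The type whose tracks are the odd and the even sites has entropy $\gamma_{M,k}$.
\end{itemize}
\end{lemma}

\begin{proof}
In (i) put $k=1$ and $M=r-e$, and write the two sequences of firing times as $n\fa+u_n$ and $n\fa+v_n$. By \eqref{e:dual}, the conditions are that $u$ and $v$ are non-decreasing, $v_n-u_n\le r$ and $v_n-u_{n+1}\ge e+1$. In (ii) we have $F=r-e-3$, and the states are given by $p^2-p^1\in\{-1,1,\ldots,Fd+1\}$.

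In both cases two particles advance alternately, and their difference is confined to $M$ consecutive possible values. Any of these values can follow any other after one round, which gives irreducibility. A sequence of $n$ rounds that restores the difference, with $j$ steps in total, takes time $n\fa+j/(2k)$. Give it the weight $z^{n\fa}w^j$, where $z=\exp(-\gamma)$ and $w=z^{1/(2k)}$. The moves of the two particles are summed by $U$ and $U^\intercal$, so the total weight is a diagonal entry of $\sum_n(z^\fa UU^\intercal)^n$. This is finite exactly if $z^\fa<\lambda_M(w)$, that is, if $\gamma>\gamma_{M,k}$.
\end{proof}

\section{Invariant measures and the topological entropy}\label{s:entropy}

\subsection{Strategy and main results}
To bound the entropy of $T$ on all of $X$ we describe its ergodic measures of positive entropy, in two stages.
\begin{enumerate}
\item[\textbf{I.}] \textbf{Local analysis.} Recurrence forces any two neighbours to be coupled or dislocated. This splits $\Z$ into tracks, which need not be periodic.
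\item[\textbf{II.}] \textbf{Global analysis.} On each track the phase is the maximum of two phases, coming from $+\infty$ and from $-\infty$. The phases from either side form a wave, and the two waves determine the orbit.
\end{enumerate}
This leads to the following three theorems.

\begin{theo}\label{t:main}
Let $e,r,d\ge1$.
\begin{itemize}
\item[(i)] $h(X,T)\le2H(e,r,d)$, and $h(X,T)\ge2H(e+1,r-1,d)$ if $r\ge2$.
\item[(ii)] $h(X,T)=2H$ if and only if some maximal type has at most two tracks.
\item[(iii)] If $d\le2$ or $r\le2e+5$, then $h(X,T)=2H$. In particular,
\[
h(X,T)=\begin{cases}2d\ln\rho_{d\fa-1},&\text{if }d=1\text{ or }r\le e+3,\\
\max\{4\ln\rho_{2\fa-1},\,-2\ln z_{r-e-1}\},&\text{if }d=2\text{ and }r>e+3.\end{cases}
\]
\item[(iv)] If one of $e,r,d$ tends to infinity and the other two are fixed, then
\[
h(X,T)\sim\frac{2\kappa}{\fa}\ln(d\fa).
\]
\item[(v)] The thresholds in \textup{(iii)} are sharp. Fix $e$. Then $h(X,T)>2d\ln\rho_{d\fa-1}$ for each $d\ge2$ and all large $r$, and for each $r\ge e+4$ and all large $d$. Moreover, $h(X,T)<2H$ for each $d\ge3$ and all large $r$, and for each $r\ge2e+6$ and all large $d$.
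\end{itemize}
\end{theo}

\begin{theo}\label{t:mme}
For all $e,r,d\ge1$, every $T$-invariant probability measure satisfies $h_\mu<2H$. In particular, $(X,T)$ has no measure of maximal entropy if $d\le2$ or $r\le2e+5$.
\end{theo}

\begin{theo}\label{t:var}
Let $d=1$ and $r>e+1$. Then $h(\OmVar,T)=-\ln z_{r-e}$, where $z_{r-e}$ is the smallest positive root of the polynomial $Q_{r-e}$ from \eqref{e:Q}.
\end{theo}

\subsection{Local analysis}
In this and the next subsection, $\mu$ is an ergodic measure with $h_\mu>0$, and $(y_i)_{i\in\Z}$ is a random orbit with law $\mu$. Statements about it hold almost surely. By ergodicity, any property that is invariant under the time shift is non-random. The first lemma is a version of the step-size analysis in \cite[\S4.2]{KRU}.

\begin{lemma}\label{l:edge}
Every site waits and fires at arbitrarily large positive and negative times. Any two neighbours are either coupled or dislocated.
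\end{lemma}

\begin{proof}
Let $s\coloneqq\phi_j-\phi_i$ for neighbours $i,j$. It increases only when $i$ waits and decreases only when $j$ waits. By (O1), it never increases from a value in $E+\fa\Z$ and never decreases from a value in $-E+\fa\Z$. In particular, any two of its values differ by less than $\fa$. So all sites wait with the same frequency. If this frequency were $0$ or $1$, the orbit would be $\fa$-periodic and $h_\mu$ would vanish. This proves the first claim.

By Poincar\'e recurrence, $s$ returns to each residue that it takes, and hence to each value. So it can move between $c$ and $c+1$ only if this is allowed in both directions, that is, if $c\in\{-1,0\}\cup[e+1,r-1]$ modulo $\fa$. A non-constant $s$ therefore stays in a translate of $[-1,1]$ or of $[e+1,r]$ by a multiple of $\fa$. If $s$ is constant, the two sites wait simultaneously, so $s\in\fa\Z$.
\end{proof}

The \emph{tracks} of $\mu$ are the connected components of the graph that joins coupled neighbours. Neighbours in different tracks are dislocated.

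\begin{lemma}\label{l:tracks}
\begin{itemize}
\item[(i)] On each track the phases can be chosen so that $|\phi_i-\phi_j|\le1$ for all neighbours $i,j$ in the track.
\item[(ii)] Let $J$ be a half-line or $\Z$, and consider a set of tracks each of which meets every block of $d$ sites in $J$. These tracks can be numbered, and the phases in \textup{(i)} chosen, so that they are stacked on $J$. The numbering is unique up to cyclic permutation, and it determines the phases up to a common multiple of $\fa$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $i,j,k$ be mutual neighbours with $|\phi_i-\phi_j|\le1$ and $|\phi_k-\phi_j|\le1$. If $j$ waits at time $t$, then $\phi_i(t),\phi_k(t)\in\{\phi_j(t)-1,\phi_j(t)\}$ by \eqref{e:lip}. So $|\phi_i-\phi_k|\le1$ at time $t$, and by the preceding proof at all later times. Since $t$ can be taken arbitrarily negative, $|\phi_i-\phi_k|\le1$ at all times.

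Let $i'$ be the nearest coupled neighbour to the right of $i$, if there is one. If $i<j$ are coupled neighbours, then so are $i'$ and $j$, by what we have just shown. Thus $j$ is reached from $i$ by iterating $i\mapsto i'$. This map is injective, since $i<k$ and $i'=k'$ would make $k$ a nearer coupled neighbour of $i$. So each track is a single chain of the map. Choose the phases successively along the chain, and apply the first paragraph inductively.

(ii) Fix two of the tracks and consider $\phi_i(t)-\phi_j(t)$ for neighbours $i,j\in J$, one from each. These numbers lie in translates of $[e+1,r]$ by multiples of $\fa$, which are at distance at least $2e+2$ from each other. They change by at most $1$ in a time step, and they vary by at most $2$ within a block of $d+1$ sites. Consecutive blocks share a pair $(i,j)$. Hence only one translate occurs.

Choose $A_1$, and normalise the other tracks so that their phases lie below those of $A_1$ by an amount in $[e+1,r]$. Any two of them then differ by an amount in $\pm[e+1,r]$. Numbering them by decreasing phase gives \eqref{e:stack}. Conversely, \eqref{e:stack} forces this normalisation and this order.
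\end{proof}

\subsection{Global analysis: the two incoming waves}
Fix a track $A$, with phases as in Lemma~\ref{l:tracks}(i) and firing times $\tau_n(i)$. By \eqref{e:dual}, $\tau_n$ differs by at most one at neighbours in $A$. For $i\in A$ let $g(i)$ be the largest neighbour of $i$ in $A$. In the manner of a Busemann function, define
\[
\tau_n^+(i)\coloneqq\lim_{k\to\infty}\big(\tau_n(g^k(i))+k\big)\in\Z\cup\{\infty\}.
\]
The sequence is non-decreasing, so $\tau_n^+\ge\tau_n$. Define $\tau_n^-$ in the same way from the smallest neighbour. We say that $A$ is \emph{fed from the right} if all $\tau_n^+(i)$ are finite. In that case $A$ is unbounded above, and the $\tau_n^+(i)$ are the firing times of a phase $\phi_i^+$, with signal $y_i^+$. Otherwise we put $\phi_i^+\coloneqq-\infty$. Let $V^+$ be the union of the tracks fed from the right. We define $\phi_i^-$ and $V^-$ symmetrically. Each statement below has a mirror image, which we use without comment.

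\begin{lemma}\label{l:max}
We have $\phi_i=\max\{\phi_i^+,\phi_i^-\}$ for all $i$, and hence $V^+\cup V^-=\Z$. On a track fed from the right the following hold.
\begin{itemize}
\item[(i)] $\phi^+_{g(i)}=\theta\phi_i^+$, and $|\phi_i^+-\phi_j^+|\le1$ for neighbours $i,j$.
\item[(ii)] $\phi_i^+$ is non-decreasing in $i$.
\item[(iii)] $\phi_i(0)=\phi_i^+(0)$ for all sufficiently large $i$.
\end{itemize}
\end{lemma}

\begin{proof}
If $i\le j$ are neighbours in a track, then $j\le g(i)\le g(j)\le j+d$. So $g$ maps neighbours to neighbours, and $\tau_n^+(i)$ and $\tau_n^+(j)$ are both infinite or differ by at most one. Also $\tau^+_{n+1}\ge\tau_n^++\fa$. For $t\in\Z$, consider the event that there is a last $n$ with $\tau_n^+(i)<\infty$, and that $\tau_n(i)=t$ for this $n$. These events are disjoint and equally likely, hence null. So on a track that is not fed from the right, all $\tau_n^+(i)$ are infinite.

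It remains, for the first claim, to show $\tau_n=\min\{\tau_n^+,\tau_n^-\}$. A site can be excited only from its own track. By (O2), there is a path of neighbours $i=i_0,i_1,\ldots$ in the track with $\tau_n(i_k)=\tau_n(i)-k$. The sites $i_k$ and $i_{k+2}$ are not neighbours, so the path is monotone, say increasing. Suppose $i_k\le g^k(i)<i_{k+1}$, which is true for $k=0$. Then $g^k(i)$ is a neighbour of $i_{k+1}$, so $\tau_n(g^k(i))\le\tau_n(i)-k$. The reverse inequality always holds, so we have equality. Therefore $g^k(i)$ is not a neighbour of $i_{k+2}$, and $i_{k+1}\le g^{k+1}(i)<i_{k+2}$. By induction, $\tau_n^+(i)=\tau_n(i)$.

Part (i) follows from the definition and the first paragraph. If $i<j$ are neighbours, so are $j$ and $g(i)$, and \eqref{e:lip} gives $\theta\phi_i^+=\phi_{g(i)}^+\le\theta\phi_j^+$. This is (ii). By (i) and (ii), $\phi_i^+(0)\to\infty$ as $i\to\infty$, whereas $\phi_i^-(0)$ is non-increasing. This gives (iii).
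\end{proof}

\begin{prop}\label{p:coding}
For all large $p$, the phases $\phi_i^+$ with $i\in V^+\cap(p,p+d]$, listed from left to right and labelled by their tracks as in Lemma~\ref{l:tracks}(ii), form a wave whose range is their number. Let $Y^+$ be the process of their signals, which is trivial if $V^+=\varnothing$. Let $Y^-$ be its counterpart for the reflected orbit, and let $h^\pm$ be the entropy of $Y^\pm$.
\begin{itemize}
\item[(i)] Each $y_i^+$ with $i\in V^+$ is a non-random time shift of a coordinate of $Y^+$. In particular, $h^+$ does not depend on $p$.
\item[(ii)] $h^+\le H_d$. If $h^+>H_{d-1}$, then $i\in V^+$ and $g(i)=i+d$ for all large $i$.
\item[(iii)] The orbit is a measurable function of $(Y^+,Y^-)$. Hence $h_\mu$ is the entropy of this pair.
\end{itemize}
\end{prop}

\begin{proof}
Each forward $g$-orbit in $V^+$ meets all blocks of $d$ sites far to the right. So $V^+$ contains at most $d$ tracks, and we stack them on a half-line. Call two sites equivalent if their forward $g$-orbits meet. For the same reason there are at most $d$ classes. By Lemma~\ref{l:max}(i) we can write $\phi_i^+=\theta^{m(i)}\psi_{c(i)}$, where $c(i)$ is the class of $i$, the integer $m(i)$ is non-random, and $\psi_c$ is the phase $\phi^+$ at a fixed site of the class $c$. For large $p$ every class meets $(p,p+d]$. This proves (i).

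Let $i\in A_k$ and $j\in A_l$ be neighbours, with $k<l$. By Lemma~\ref{l:max}(iii), the probability of
\begin{equation}\label{e:far}
e+1\le\phi_i^+(0)-\phi_j^+(0)\le r
\end{equation}
tends to $1$ as $i,j\to\infty$. By stationarity, the difference in \eqref{e:far} has the law of $\psi_{c(i)}(m)-\psi_{c(j)}(0)$ with $m=m(i)-m(j)$. For fixed classes this tends to $\pm\infty$ as $m\to\pm\infty$. Hence $m(i)-m(j)$ stays bounded, and only finitely many laws occur. So \eqref{e:far} has probability one for large $i,j$, and then it holds at all times. Together with Lemma~\ref{l:max}(i), this shows that the $\phi_i^+$ are stacked far to the right.

If $i<j$ lie in $V^+\cap(p,p+d]$, then $j$ is a neighbour of both $i$ and $g(i)$, and $\phi^+_{g(i)}=\theta\phi_i^+$. So all the pairs \eqref{e:pairs} satisfy their conditions, and we have a wave.

(ii) The bound follows from Lemma~\ref{l:types}(iv). If a large $i$ is not in $V^+$, the window with $p=i-1$ gives a wave of range less than $d$. If $i\in V^+$ and $g(i)<i+d$, the coordinate $y^+_{g(i)}=\theta y_i^+$ of this window is redundant. By \eqref{e:pairs}, deleting it leaves a wave of range less than $d$. In both cases $h^+\le H_{d-1}$.

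(iii) If $i$ lies in just one of $V^\pm$, then $y_i$ is the corresponding $y_i^\pm$. Otherwise $D\coloneqq\phi_i^+-\phi_i^-$ is a stationary ergodic process, and its increments are functions of $(Y^+,Y^-)$. By the ergodic theorem, the empirical distribution of $D(t)-D(0)$ over $0\le t<n$ converges to the law of $D$ translated by $-D(0)$. A probability measure on $\Z$ differs from all its proper translates, so $(Y^+,Y^-)$ determines $D$. Finally, $y_i(t)$ is $y_i^+(t)$ or $y_i^-(t)$ according to the sign of $D(t)$.
\end{proof}

\begin{cor}\label{c:upper}
$H=H_d$ and $h(X,T)\le2H$.
\end{cor}

\begin{proof}
Waves are orbits in $\SL$, so $H_d\le H$. If $\mu$ is carried by $\SL$, then $\phi_{i+d}=\theta\phi_i$, so $\phi=\phi^+$ and $h_\mu=h^+\le H_d$. For general $\mu$ we have $h_\mu\le h^++h^-\le2H_d$. Now apply the variational principle.
\end{proof}

\subsection{Measures of nearly maximal entropy: proof of Theorem~\ref{t:mme}}\label{s:near}
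Let $\mu_N$ be ergodic measures with $h_{\mu_N}\to2H$. Then $h^\pm\to H$. There are only finitely many types of range at most $d$. After passing to a subsequence we may therefore assume that $h^\pm>H_{d-1}$, and that $Y^+$ and $Y^-$ have fixed maximal types $\bA$ and $\bA'$. The product $W_\bA\times W_{\bA'}$ is a mixing subshift of finite type with entropy $2H$. By (P2) and Proposition~\ref{p:coding}(iii), for any integers $m_N$ and $m_N'$,
\begin{equation}\label{e:conv}
\text{the law of }(\theta^{m_N}Y^+,\theta^{m'_N}Y^-)\text{ tends to the product of the Parry measures.}
\end{equation}
The two waves thus become independent. The next lemma shows that their collisions then cannot be concentrated near any one site.

\begin{lemma}\label{l:escape}
For each $N$ choose neighbours $j\in V^+$ and $i\in V^-$, and normalise their phases by $-1\le\phi_j-\phi_i\le r$. Then the stationary process $D\coloneqq\phi_j^+-\phi_i^-$ satisfies
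\[
\lim_{N\to\infty}\ \sup_{c\in\Z}\mu_N(D(0)=c)=0.
\]
\end{lemma}

\begin{proof}
The increment $D(t)-D(0)$ is the difference of the numbers of times that $y_i^-$ and $y_j^+$ wait during $[0,t)$. By (P3) and Lemma~\ref{l:types}(ii), the largest atom of the latter number under the Parry measure tends to zero as $t\to\infty$. Hence Proposition~\ref{p:coding}(i) and \eqref{e:conv} give a sequence $\varepsilon_t\downarrow0$ with
\[
\limsup_{N\to\infty}\mu_N(D(t)=D(0))\le\varepsilon_t.
\]
The Cauchy--Schwarz inequality for $\sum_{k=1}^n\mathbf 1_{\{D(kt)=c\}}$ yields
\[
n^2\mu_N(D(0)=c)^2\le n+\sum_{k\ne l}\mu_N\big(D(kt)=D(lt)\big).
\]
So $\limsup_N\sup_c\mu_N(D(0)=c)^2\le1/n+\varepsilon_t$ for all $n$ and $t$.
\end{proof}

Suppose that an ergodic measure $\mu$ has entropy $2H$. The sets $V^+$ and $V^-$ are non-empty and cover $\Z$, so they contain a pair of neighbours. Applied to the constant sequence $\mu_N=\mu$, Lemma~\ref{l:escape} says that the integer-valued variable $D(0)$ has no atoms, which is absurd. Hence $h_\mu<2H$ for all ergodic measures, and by ergodic decomposition for all invariant measures. The second statement of Theorem~\ref{t:mme} follows from Theorem~\ref{t:main}(iii), which we prove next.\qed

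\subsection{Computing the topological entropy: proof of Theorem~\ref{t:main}}
Part (i) follows from Corollary~\ref{c:upper} and Proposition~\ref{p:lower}(ii).

\medskip\noindent\emph{Part \textup{(ii)}.}
The condition is sufficient by Proposition~\ref{p:lower}(i). For the converse, suppose that $h(X,T)=2H$ although every maximal type has at least three tracks. Choose $\mu_N$ as in \S\ref{s:near}. Call $u\in\Z$ a \emph{break} of $\mu_N$ if $u$ and $u+d$ lie in different tracks. By Proposition~\ref{p:coding}(ii), each $\mu_N$ has finitely many breaks.

There is at least one break. Otherwise the tracks would be $d$-periodic, and Lemma~\ref{l:tracks}(ii) with $J=\Z$ would give one numbering valid for both $Y^+$ and $Y^-$. By Lemma~\ref{l:order}, every change of label would be an increase by one, whether read from the left or from the right. This is impossible for $q\ge3$.

Let $u_-\le u_+$ be the first and the last break, and put $J_\pm\coloneqq[u_\pm,u_\pm+d]$. Let $G_\pm$ be the event that $\phi_j(0)=\phi_j^\pm(0)$ for some $j\in J_\pm$. If $G_+$ fails, then $\phi_j^-(0)>\phi_j^+(0)$ for $j=u_++d$. The track of $j$ is then unbounded below, so it contains a site $j'\le j$ of $J_-$. By Lemma~\ref{l:max}(ii) we get $\phi_{j'}^-(0)>\phi_{j'}^+(0)$, so $G_-$ holds. After passing to a subsequence, reflecting and translating, we may thus assume that
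\[
\mu_N(G_+)\ge\tfrac12\qquad\text{and}\qquad u_+=0.
\]
All sites $i\ge1$ now lie in $V^+$ and satisfy $g(i)=i+d$. So we may take $Y^+=(y_1^+,\ldots,y_d^+)$, again with a fixed maximal type.

Fix $K\ge1$. Suppose that $G_+$ holds with the site $j$, and that $\phi_i(t)\ne\phi_i^+(t)$ for some $i\in[0,d]$ and $t\in[0,K]$. Then $\phi_i(t)=\phi_i^-(t)$, so $\phi_i(0)-K\le\phi_i^-(0)\le\phi_i(0)$. The variable $D(0)$ of Lemma~\ref{l:escape} for the pair $(j,i)$ therefore lies in $[-1,r+K]$. There are at most $(d+1)^2$ such pairs, so the probability of this tends to zero. Hence
\begin{equation}\label{e:right}
\liminf_{N\to\infty}\mu_N\big(\phi_i(t)=\phi_i^+(t)\text{ for all }0\le i\le d,\ 0\le t\le K\big)\ge\tfrac12.
\end{equation}

In particular, $0\in V^+$ for large $N$. Since $0$ is a break, $a\coloneqq g(0)$ lies in $[1,d-1]$, and we may assume that it does not depend on $N$. The site $a+1$ is a neighbour of $0$ in another track, so the two are dislocated. Since $y_0^+(t+1)=y_a^+(t)$, on the event in \eqref{e:right} we have
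\begin{equation}\label{e:forbidden}
y_a^+(t)-y_{a+1}^+(t+1)\ne e\qquad\text{for }0\le t<K.
\end{equation}
By Lemma~\ref{l:order}, the label of $a+1$ follows that of $a$. So the equality $y_a(0)-y_{a+1}(1)=e$ has positive Parry measure, by Lemma~\ref{l:types}(iii). By ergodicity, \eqref{e:forbidden} has Parry measure less than $1/2$ for large $K$. This contradicts \eqref{e:conv} and \eqref{e:right}.

\medskip\noindent\emph{Part \textup{(iii)}.}
The equality $h(X,T)=2H$ follows from (ii) and Proposition~\ref{p:upper}(ii),(iii). If $\kappa=1$, then $H=d\ln\rho_{d\fa-1}$. If $d=2$, there are only two types up to renumbering, and the entropy of the second is given by Lemma~\ref{l:two}(ii) with $k=1$.

\medskip\noindent\emph{Part \textup{(iv)}.}
In each of the three limits $\kappa$ is eventually constant. The upper estimate follows from (i) and Proposition~\ref{p:upper}(i). By \cite[Lemma 3.2]{KRU} we have $\rho_c-1\sim(\ln c)/c$ as $c\to\infty$, so
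\begin{equation}\label{e:asy}
2d\ln\rho_{d\fa-1}\sim\frac2\fa\ln(d\fa).
\end{equation}
This settles the case $\kappa=1$. If $\kappa\ge2$, then $d\to\infty$ or $r\to\infty$. For $q=\kappa$ we have $F\ge1$, and $F/\fa$ stays bounded away from zero. Apply Proposition~\ref{p:lower}(iii), and then let $\varepsilon\to0$.

\medskip\noindent\emph{Part \textup{(v)}.}
In the first two cases $\kappa\ge2$ eventually, and we compare (iv) with \eqref{e:asy}. In the other two cases $\kappa\ge3$ eventually. Then (i) and (iv) give $H\ge(3-o(1))\ln(d\fa)/\fa$. By Proposition~\ref{p:upper}(i), eventually no type with at most two tracks is maximal. So $h(X,T)<2H$ by (i) and (ii).\qed

\subsection{Stationary dislocations: proof of Theorem~\ref{t:var}}
Let $d=1$. By \cite[\S\S4.2--4.3]{KRU}, $\OmVar$ consists of the non-wandering configurations $x$ with $T^\fa x\ne x$ that have the following form for some $p$. There is a right-moving pulse train on $(-\infty,p]$, a left-moving one on $[p+1,\infty)$, and the difference of the states at $p$ and $p+1$ stays in $C_\pi$ under iteration. The two halves never excite each other. So there is a pair $(y,y')\in\calD$ with
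\begin{equation}\label{e:disl}
(T^tx)_{p-k}=y(t+k),\qquad(T^tx)_{p+1+k}=y'(t+k)\qquad(t,k\ge0),
\end{equation}
where we extend the two signals to negative times without waiting.

A window of size $[-m,m]\times[0,t)$ is determined by a block of $\calD$ of length $t+2m$ and by which of the $2m+2$ cases $p<-m$, $p=-m,\ldots,p=m-1$, $p\ge m$ occurs. So $h(\OmVar,T)$ is at most the entropy of $\calD$. Conversely, a periodic point of $\calD$ in which waiting occurs defines a point of $\OmVar$ through \eqref{e:disl} with $p=0$. By irreducibility, these points realise all blocks of $\calD$ at the sites $0$ and $1$. The theorem now follows from Lemma~\ref{l:two}(i).\qed

\begin{remark}
For $r=e+2$ the equation for $z_2$ is $(1-z^\fa)^2=z^{\fa+1}$. If $M=r-e\ge2$ is fixed and $e\to\infty$, then \eqref{e:gamma} and $\lambda_M(1)=4\sin^2\frac\pi{4M+2}$ give
\[
h(\OmVar,T)\sim-\frac2\fa\ln\Big(2\sin\frac{\pi}{4M+2}\Big).
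\]
The upper bound in \cite[\S4.4]{KRU} is $2\ln\eta$ with $\eta^{2r}=1+\eta+\cdots+\eta^{M-1}$, and it is asymptotic to $(2/\fa)\ln M$. It therefore exceeds the true value by a constant factor in this limit.
\end{remark}

\section{Outlook and discussion}\label{s:out}

Every ergodic measure of positive entropy is coded by two incoming waves, and the entropy can approach $2H$ only if these become independent. Independent waves make the place of collision wander, which rules out a measure of entropy $2H$. They also force one of the waves to cross any junction between different arrangements of tracks, which is why the doubling formula can fail.

Two questions remain when every maximal type has three or more tracks. One is the exact value of $h(X,T)$ between the bounds of Theorem~\ref{t:main}(i). The other is whether a measure of maximal entropy exists in that case, since our argument does not exclude collisions that stay near a junction. A further problem is posed by the rules of \cite{FGG91,FG95} in which a cell needs several excited neighbours in order to fire. For these the proof of Lemma~\ref{l:edge} breaks down.

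\appendix
\section{Proof of Proposition~\ref{p:upper}(iii)}\label{s:app}

Let $\kappa=2$, and suppose that a maximal type has $q\ge3$ tracks. Then $d\ge3$, and \eqref{e:width} gives $\fa\ge3e+5\ge8$. Moreover, \eqref{e:count} holds with $c=\beta=2$. Put $L\coloneqq\fa H_d/2$ and $\xi\coloneqq\exp(-L)$. For any $\xi'>\xi$ the first term in \eqref{e:count} is less than $H_d$, so the second is positive. Letting $\xi'\downarrow\xi$ gives $2L\le-d\ln(1-\xi)\le d\xi/(1-\xi)$. Thus
\begin{equation}\label{e:app}
d\xi\ge2(1-\xi)L,\qquad H_d\le L/4,\qquad\exp(-\fa H_d)=\xi^2.
\end{equation}

\emph{Case $\xi\ge1/6$.} If $\xi\le1/2$, then $d\xi^2\ge2\xi(1-\xi)L\ge5L/18$. If $\xi>1/2$, then $d\xi^2>3/4>L$. Either way $d\xi^2\ge H_d$, so
\[
\exp(-\fa H_d)+\exp(-H_d/d)\ge\xi^2+1-H_d/d\ge1.
\]
By \eqref{e:one}, the type with one track is maximal.

\emph{Case $\xi<1/6$.} We show that this does not occur. Put $k\coloneqq\lfloor d/2\rfloor$ and $M\coloneqq(r-e-3)k+2$. Since $r-e-3\ge e+1\ge2$, we have $M\ge d+1$. Let $w\coloneqq\exp(-H_d/(2k))$. Raising the first diagonal entry of $B_M(w)$ to $1+w^2$ gives a Toeplitz matrix, whence
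\[
\lambda_M(w)\le1+w^2-2w\cos\frac\pi{M+1}\le(1-w)^2+\frac{\pi^2}{(M+1)^2}\le\Big(\frac L{4(d-1)}\Big)^2+\Big(\frac\pi{d+2}\Big)^2.
\]
From \eqref{e:app} and $L>\ln6$ we obtain
\[
(d-1)\xi\ge\tfrac23d\xi\ge\tfrac{10}9L,\qquad(d+2)\xi\ge2+2(1-\xi)(L-1)>3.3.
\]
Therefore
\[
\lambda_M(w)\le\big((9/40)^2+(\pi/3.3)^2\big)\xi^2<\xi^2=\exp(-\fa H_d).
\]
By \eqref{e:gamma} this means $\gamma_{M,k}>H_d$. But $\gamma_{M,k}\le H_{2k}\le H_d$ by Lemmas~\ref{l:two}(ii) and~\ref{l:types}(iv), a contradiction.\qed

\end{document}
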